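\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\veps}{\boldsymbol{\varepsilon}}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\HP}{\mathscr{K}}
\newcommand{\core}{\mathscr{D}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\DO}{D_{\mathbf{0}}}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
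\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title[Ground states at critical Coulomb coupling]{A direct proof of the
existence of ground states in relativistic QED up to critical Coulomb
coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onenberg and Matte proved that the semi-relativistic Pauli-Fierz and
no-pair Hamiltonians of a hydrogen-like atom have ground states at their
critical Coulomb couplings, for every fine-structure constant and every
ultra-violet cutoff. We give a short proof which treats both models, and
all couplings up to and including the critical ones, at once. It uses no
eigenvectors of approximating operators. We give the photons a mass $m$
and take an arbitrary unit vector whose energy lies within $m^2$ of the
bottom of the spectrum. One commutator estimate yields both the spatial
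localization of these vectors and their infra-red bounds, and a weak
limit as $m\searrow0$ is a ground state.
\end{abstract}
\maketitle

\section{INTRODUCTION}

\noindent
This article concerns two models of a relativistic electron which is
bound by a point nucleus and coupled to the quantized radiation field.
In the semi-relativistic Pauli-Fierz (SRPF) model \cite{MiSp} the kinetic
energy is the absolute value of the minimally coupled Dirac operator. In
the no-pair model \cite{LL} the electron is confined to the positive
spectral subspace of that operator. Each Hamiltonian is bounded below
precisely when the Coulomb coupling $\gamma$ does not exceed a critical
value $\gc$.

For $\gamma<\gc$, ground states were constructed by K\"onenberg, Matte,
and Stockmeyer \cite{KMS1,KMS2}; a streamlined account is \cite{KMS3}.
Following \cite{BFS98,BFS99,GLL}, they first obtain ground states for
massive photons, by discretizing the photon momenta, and then remove the
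mass by a compactness argument. K\"onenberg and Matte
\cite[Theorem~5.4]{KM} reached $\gamma=\gc$ by a further limit
$\gamma\nearrow\gc$ of these eigenvectors. That step rests on a uniform
localization estimate, derived from a comparison operator and the
Helffer-Sj\"ostrand formula, on representation formulas from
\cite{KMS1,KMS2}, and on a photon derivative bound combined with a
Sobolev embedding.

We replace this whole chain by a single limit. Let $L\ge0$ be the
Hamiltonian with photon mass $m$ and a truncated Coulomb singularity,
minus the infimum of its spectrum. We never ask whether $0$ is an
eigenvalue of $L$. We work instead with the spectral subspace $\sE_m$ of
$L$ for the interval $[0,m^2]$, which is non-zero by definition. Two
observations make this sufficient.
\begin{itemize}
\item $L$ maps $\sE_m$ into itself with norm at most $m^2$. If an Agmon
estimate is maximized over the unit sphere of $\sE_m$, the term
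containing $L\psi$ can therefore be absorbed. This gives the
localization.
\item In the pull-through formula for $\psi\in\sE_m$, the term containing
$L\psi$ costs a factor $m^{-1}$ for the resolvent and a factor $m^{-1/2}$
for the annihilation operator. It is thus of size $m^{1/2}$ and
disappears in the limit.
\end{itemize}
In both places the remaining term is the derivative of the Hamiltonian
with respect to a classical vector potential, and we estimate it once.
From the earlier papers on these models we take only the basic relative
bounds and the binding inequality (Proposition~\ref{prop-input}), on
which \cite{KM} relies as well. No existence theorem for ground states
and no localization or infra-red estimate is quoted.

Apart from the two observations above, which we have not found in the
literature, the tools are known. Photon masses and pull-through formulas
go back to \cite{Fr}, and bounded exponential weights to \cite{Ag}.
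Approximate minimizers of massive Hamiltonians occur in
\cite[\S5]{GLL}, although the infra-red bounds there concern true
eigenvectors. The use of gauge invariance to control soft photons is due
to \cite{BFS99,GLL}, and was carried over to the present models in
\cite{KMS1,KMS2}. Our last step is a variant of the compactness arguments
of \cite{Ge,Ma,HiHiSa,HaHiSi}, which also avoid photon derivative bounds,
and which start from ground states of regularized operators. The
treatment of the sign function by conjugated resolvents in
Appendix~\ref{app-comm} follows the method of \cite{MaSt}.

The main result is Theorem~\ref{thm-main}. It contains the existence
theorem of \cite{KM} together with the existence statements of
\cite{KMS1,KMS2}. The explicit decay rates which are also obtained in
\cite{KM} are not needed for it, and we do not reprove them.

\section{NOTATION}

\noindent
Let $\HP:=L^2(\RR^3\times\ZZ_2,dk)$, write $k=(\V{k},\lambda)$, and put
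$\omega(k):=|\V{k}|$. We work in
$\HR:=L^2(\RR^3_{\V{x}},\CC^4)\otimes\mathscr{F}[\HP]$, where
$\mathscr{F}[\HP]$ is the bosonic Fock space. The field energy is
$\Hf:=d\Gamma(\omega)$ and the photon number is $N:=d\Gamma(1)$.
For $\psi\in\dom(N^{1/2})$, the function $k\mapsto a(k)\psi$ belongs to
$L^2(dk;\HR)=\HP\otimes\HR$, and
$a(f)\psi=\int\overline{f(k)}\,a(k)\psi\,dk$. For every orthogonal
projection $Q$ in $\HP$,
\begin{equation}\label{number}
\|(Q\otimes1)\,a(\cdot)\psi\|=\|d\Gamma(Q)^{1/2}\psi\|.
\end{equation}

Fix $e\in\RR$ and $\Lambda>0$. With $\V{k}_\bot:=(k^{(2)},-k^{(1)},0)$,
the polarization vectors are $\veps(\V{k},0):=\V{k}_\bot/|\V{k}_\bot|$
and $\veps(\V{k},1):=|\V{k}|^{-1}\V{k}\wedge\veps(\V{k},0)$. Set
\[
\V{G}_{\V{x}}(k):=-\frac{e}{2\pi}\,
\frac{1_{\{\omega(k)\le\Lambda\}}}{\omega(k)^{1/2}}\,
e^{-i\V{k}\cdot\V{x}}\,\veps(k),\qquad
\V{A}:=a^\dagger(\V{G}_{\V{x}})+a(\V{G}_{\V{x}}).
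\]
We write $\V{G}(k)$ for the bounded vector field
$\V{x}\mapsto\V{G}_{\V{x}}(k)$. With the Dirac matrices
$\alpha_0,\dots,\alpha_3$, let
\[
\DO:=-i\valpha\cdot\nabla+\alpha_0,\qquad D:=\DO+\valpha\cdot\V{A}.
\]
Let $\core$ be the algebraic tensor product of $C_0^\infty(\RR^3,\CC^4)$
with the space of Fock vectors having finitely many non-zero components,
all bounded and compactly supported. The operator $D$ is essentially
self-adjoint on $\core$, and its closure satisfies $|D|\ge1$; see
\cite{LL} or \cite[\S2]{KMS2}. We put $S:=D|D|^{-1}$. The space
$\sY:=\dom(\DO)\cap\dom(\Hf)$ carries the graph norm of $|\DO|+\Hf$, in
which $\core$ is dense.

We shall use the increasing family of norms
\[
\|u\|_s:=\|\,|\DO|^su\|+\|(\Hf+1)^{1/2}u\|,\qquad s\in[0,1].
\]
The standard bounds on creation and annihilation operators, and Hardy's
inequality together with operator monotonicity, give
\begin{equation}\label{standard}
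\|\valpha\cdot\V{A}\,u\|\le C\|u\|_0,\qquad
\|\,|\V{x}|^{-s}u\|\le2\|u\|_s.
\end{equation}
Constants $C,C_1$ depend only on $e$, $\Lambda$, $\gamma$, and the model.
Finally, $\jap{y}:=(1+|y|^2)^{1/2}$, and $\sG$ is the space of smooth,
bounded, real functions of $\V{x}$ with bounded gradient.

\section{THE TWO MODELS}

\noindent
Put $W:=\Hf-\gamma/|\V{x}|$ and
\begin{equation}\label{def-H}
H:=|D|+(1-\theta)\,W+\theta\,SWS .
\end{equation}
Throughout, $\gamma\in(0,\gc]$, and the parameters take one of the
following two sets of values:
\[
\text{SRPF:}\ \ \theta=0,\ \ \gc=\frac2\pi;\qquad\quad
\text{no-pair:}\ \ \theta=\frac12,\ \ \gc=\frac{2}{2/\pi+\pi/2}.
\]
Let $H^0$ be the operator \eqref{def-H} with $\gamma=0$. We denote by $E$
and $\Sigma$ the infima of the quadratic forms of $H$ and $H^0$ over the
unit vectors in $\core$.

\begin{proposition}[\cite{KMS1,KMS2}]\label{prop-input}
In both models the following holds.

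\noindent
(i) $S$ is a bounded operator on $\sY$. For every $\delta>0$ there is
$c_\delta$ such that
\[
\|(H^0-|\DO|-\Hf)u\|\le\delta\,\|(|\DO|+\Hf)u\|+c_\delta\|u\|,
\qquad u\in\sY.
\]
(ii) $|\DO|^{1/2}+\Hf\le C(H+C)$ as quadratic forms on $\sY$.

\noindent
(iii) $E<\Sigma$.
\end{proposition}

Parts (i) and (ii) are relative bounds from \cite[\S3]{KMS2}; see in
particular Lemma~3.1 there. Part (ii) comes from the form bounds of that
lemma and the purely electronic inequalities of \cite{Fra,SSS}.
Part (iii) is \cite[Theorem~2.1]{KMS1} and \cite[Theorem~2.4]{KMS2}. The
first of these is stated for $\gamma<2/\pi$, which suffices because $E$
is non-increasing in $\gamma$. (Theorem numbers refer to the arXiv
versions.)

By (i) and \eqref{standard}, $H$ is continuous from $\sY$ to $\HR$. Hence
all domains between $\core$ and $\sY$ lead to the same Friedrichs
extension, again called $H$, and $E=\inf\sigma(H)$. For $\theta=0$ this
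is the SRPF operator.

The no-pair operator $H^+$ is the Friedrichs extension of $P^+(D+W)P^+$
from $P^+\core$, where $P^\pm:=(1\pm S)/2$. For $\theta=1/2$, the
expression \eqref{def-H} equals $P^+(D+W)P^++P^-(-D+W)P^-$. The unitary
matrix $\tau:=\alpha_1\alpha_2\alpha_3\alpha_0$ anti-commutes with $D$
and commutes with $W$, and
$\core\subset P^+\core\oplus P^-\core\subset\sY$. Therefore, as observed
in \cite{KMS2},
\begin{equation}\label{double}
H=H^+\oplus\tau H^+\tau^*,\qquad SHS=H\qquad(\theta=1/2).
\end{equation}
So $H^+$ has a ground state if and only if $H$ has one.

\section{EXPONENTIAL LOCALIZATION}\label{sec-loc}

\noindent
For $m\in(0,1]$ we introduce
\[
W_m:=\Hf-\frac{\gamma}{|\V{x}|+m},\qquad
H_m:=|D|+(1-\theta)\,W_m+\theta\,SW_mS+mN.
\]
The potential is now bounded. By Proposition~\ref{prop-input}(i) and the
Kato-Rellich theorem, $H_m$ is self-adjoint on the domain
$\sY\cap\dom(N)$ of $|\DO|+\Hf+mN$, and $\core$ is a core for it.
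Multiplication by any $g\in\sG$ is continuous on this domain.

We have $H_m\ge H+mN$, and
$\SP{u}{H_mu}\to\SP{u}{Hu}$ for $u\in\core$ as $m\searrow0$. Hence
$E_m:=\inf\sigma(H_m)$ tends to $E$. By
Proposition~\ref{prop-input}(iii) we may assume from now on that $m$ is
so small that
\begin{equation}\label{gap}
E\le E_m\le(E+\Sigma)/2<\Sigma.
\end{equation}
Suppressing $m$ in the notation where possible, we put
\[
L:=H_m-E_m,\qquad\|u\|_\pm:=\|(L+1)^{\pm1/2}u\|,\qquad
\sE_m:=\Ran1_{[0,m^2]}(L)\ne\{0\}.
\]
The completion of $\HR$ in $\|\cdot\|_-$ is identified with the dual of
the form domain of $L$. Proposition~\ref{prop-input}(ii),
\eqref{double}, and $H+mN\le L+\Sigma$ give
\begin{equation}\label{apriori}
\|u\|_{1/4}+\theta\,\|Su\|_{1/4}+m^{1/2}\|N^{1/2}u\|\le C\|u\|_+,
\qquad u\in\dom(L).
\end{equation}

Let $R(y):=(D-iy)^{-1}$, $y\in\RR$. For bounded continuous
$\V{v}:\RR^3\to\CC^3$, we define a bounded operator and a sesquilinear
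form on $\sY$ by
\begin{align}
S'(\V{v})&:=-\frac1\pi\int_\RR R(y)\,\valpha\cdot\V{v}\,R(y)\,dy,
\notag\\
\SP{u}{\Phi(\V{v})\psi}&:=\SP{u}{\valpha\cdot\V{v}\,S\psi}
+\SP{Du}{S'(\V{v})\psi}\label{def-Phi}\\
&\qquad+\theta\,\SP{W_mSu}{S'(\V{v})\psi}
+\theta\,\SP{S'(\overline{\V{v}})u}{W_mS\psi}.\notag
\end{align}
Both are linear in $\V{v}$. They should be thought of as the derivatives
of $S$ and $H_m$ when $\V{A}$ is varied in the direction $\V{v}$. We
further set
\[
\cC(k):=\Phi(\V{G}(k))+\theta\,\omega(k)\,S\,S'(\V{G}(k)),\qquad
\cR_k:=(L+\omega(k)+m)^{-1},
\]
and use the weights
\[
\sW_\beta:=\{w\in\sG:\ w\ge1,\ w(\V{0})=1,\ |\nabla w|\le\beta w\},
\qquad\beta\in(0,1/4].
\]
All that we need to know about the non-local terms is contained in the
next lemma, which is proved in Appendix~\ref{app-comm}.

\begin{lemma}[{\bf Commutators}]\label{le-comm}
Let $\psi\in\dom(L)$.

\noindent
(i) For $w\in\sW_{1/4}$, with $C$ independent of $m$, $w$, and $\V{v}$,
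\[
\|S'(\V{v})\psi\|_{3/4}+\|\Phi(\V{v})\psi\|_-
\le C\,\|\V{v}/w\|_\infty\,\|w\psi\|_+.
\]
(ii) For $g\in\sG$, we have $[g,S]\psi=S'(i\nabla g)\psi$ and
$[g,L]\psi=\Phi(i\nabla g)\psi$.

\noindent
(iii) If $L\psi\in\dom(N^{1/2})$, then, for almost every $k$,
\[
a(k)\psi=\cR_k\,a(k)L\psi-\cR_k\,\cC(k)\psi.
\]
\end{lemma}

\begin{proposition}[{\bf Exponential localization}]\label{prop-loc}
There are $\beta\in(0,1/4]$ and $m_0>0$ such that
$\|w\psi\|_+\le4\|\psi\|$, for all $m\le m_0$, $w\in\sW_\beta$, and
$\psi\in\sE_m$.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\beta$. Let
$w\in\sW_\beta$ and
\[
M:=\sup\{\|w\psi\|_+:\ \psi\in\sE_m,\ \|\psi\|=1\}.
\]
Then $1\le M<\infty$, because $w\ge1$ and $w$ is continuous on $\dom(L)$.
Take a unit vector $\psi\in\sE_m$ and put $g:=w-1$, $u:=g\psi$. Since
$\|\psi\|_+\le2$, we have $\|u\|_+\le3M$. The vector $L\psi$ again lies
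in $\sE_m$, so $\|gL\psi\|\le\|wL\psi\|\le m^2M$. Lemma~\ref{le-comm}
now yields
\begin{equation}\label{loc1}
\SP{u}{Lu}=\SP{u}{gL\psi}-\SP{u}{\Phi(i\nabla w)\psi}
\le C(m^2+\beta)M^2.
\end{equation}

Next we show that the Coulomb energy of $u$ is small. We have
$0\le g/w\le\min\{1,\ln w\}$ and $\ln w\le\beta|\V{x}|$, whence
$g^2/|\V{x}|\le\beta w^2$. Thus
$\|\,|\V{x}|^{-1/2}u\|\le\beta^{1/2}M$. The vector
$\eta:=S'(i\nabla w)\psi$ satisfies $\|\eta\|_{3/4}\le C\beta M$, and
\[
Su=gS\psi-\eta,\qquad wS\psi=Sw\psi+\eta,
\]
by Lemma~\ref{le-comm}. With \eqref{standard} it follows that
\[
\|\,|\V{x}|^{-1/2}Su\|\le\beta^{1/2}\|wS\psi\|+2\|\eta\|_{3/4}
\le C\beta^{1/2}M.
\]
As $H^0\ge\Sigma$, these two bounds imply
\begin{equation}\label{loc2}
(\Sigma-E_m)\|u\|^2\le\SP{u}{(H^0-E_m)u}\le\SP{u}{Lu}+C\beta M^2.
\end{equation}

Combining \eqref{gap}, \eqref{loc1}, and \eqref{loc2} we get
$\|u\|_+^2\le C_1(m^2+\beta)M^2$. Choose $\beta$ and $m_0$ with
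$C_1(m_0^2+\beta)\le1/4$. Then
$\|w\psi\|_+\le\|\psi\|_++\|u\|_+\le2+M/2$. Taking the supremum over
$\psi$ gives $M\le4$.
\end{proof}

\begin{corollary}\label{cor-loc}
For $m\le m_0$, $\psi\in\sE_m$, and bounded continuous $\V{v}$,
\[
\|\,|\V{x}|\psi\|\le C\|\psi\|,\qquad
\|S'(\V{v})\psi\|+\|\Phi(\V{v})\psi\|_-
\le C\,\|\V{v}/\jap{\V{x}}\|_\infty\|\psi\|.
\]
\end{corollary}

\begin{proof}
Put $h:=\beta(\jap{\V{x}}-1)$. The weights
$w_n:=\exp(nh/(n+h))\in\sW_\beta$ increase to
$e^h\ge\beta\jap{\V{x}}$, and $1/w_n\to e^{-h}$ uniformly. Insert them in
Proposition~\ref{prop-loc} and Lemma~\ref{le-comm}(i), and let
$n\to\infty$.
\end{proof}

\section{GROUND STATES UP TO CRITICAL COUPLING}

\noindent
For each $m\in(0,m_0]$ we pick any unit vector $\psi_m\in\sE_m$. Let
\[
\Omega:=\{k:\ \V{k}_\bot\ne\V{0},\ |\V{k}|<\Lambda\}.
\]
The function $\V{G}_{\V{0}}$ is continuous on $\Omega$ and vanishes
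almost everywhere outside it.

\begin{proposition}[{\bf Infra-red bounds}]\label{prop-IR}
We have $a(\cdot)\psi_m=r_m-F_m$ in $L^2(dk;\HR)$, where
\[
\|r_m\|^2\le Cm,\qquad\|F_m(k)\|\le C\,|\V{G}_{\V{0}}(k)|,
\]
and the family $\{F_m\}_{m\le m_0}$ is equicontinuous at every point of
$\Omega$.
\end{proposition}

\begin{proof}
Since $L\psi_m\in\sE_m\subset\dom(N)$, Lemma~\ref{le-comm}(iii) gives
the decomposition with $r_m(k):=\cR_k\,a(k)L\psi_m$ and
$F_m(k):=\cR_k\,\cC(k)\psi_m$. Writing $\omega=\omega(k)$, the spectral
theorem gives
\begin{equation}\label{res}
\|\cR_k\|\le1/m,\qquad\|\cR_kL\|\le1,\qquad
\|\cR_k\xi\|\le(1+1/\omega)\,\|\xi\|_-.
\end{equation}
By \eqref{number} and \eqref{apriori},
\[
\|r_m\|^2\le m^{-2}\|N^{1/2}L\psi_m\|^2\le Cm^{-3}\|L\psi_m\|_+^2
\le2Cm.
\]

To bound $F_m(k)$, for $k\in\Omega$, we subtract a pure gauge from
$\V{G}(k)$. The function
$g(\V{x}):=(\V{G}_{\V{0}}(k)\cdot\V{x})\,e^{-\omega^2|\V{x}|^2}$ belongs
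to $\sG$ and satisfies
\[
|g(\V{x})|\le|\V{G}_{\V{0}}(k)|\,|\V{x}|,\qquad
|\V{G}_{\V{x}}(k)-\nabla g(\V{x})|
\le3\omega\,|\V{G}_{\V{0}}(k)|\,|\V{x}|.
\]
By Lemma~\ref{le-comm}(ii), $\Phi(\nabla g)\psi_m=i(Lg-gL)\psi_m$, so
that
\begin{align*}
F_m(k)&=i\,\cR_kL\,g\psi_m-i\,\cR_k\,gL\psi_m\\
&\quad+\cR_k\,\Phi(\V{G}(k)-\nabla g)\psi_m
+\theta\omega\,\cR_k\,S\,S'(\V{G}(k))\psi_m.
\end{align*}
Each of the four terms has norm at most $C|\V{G}_{\V{0}}(k)|$, by
\eqref{res} and Corollary~\ref{cor-loc}. For the second term we apply the
corollary to $L\psi_m\in\sE_m$, whose norm is at most $m^2$. In the last
two terms the factor $\omega\le\Lambda$ compensates for $1+1/\omega$.

Finally, for $k,p\in\Omega$,
\[
\|(\V{G}(k)-\V{G}(p))/\jap{\V{x}}\|_\infty
\le|\V{G}_{\V{0}}(k)-\V{G}_{\V{0}}(p)|
+|\V{k}-\V{p}|\,|\V{G}_{\V{0}}(p)|.
\]
By Corollary~\ref{cor-loc}, the maps $k\mapsto\cC(k)\psi_m$ are thus
equicontinuous and locally uniformly bounded on $\Omega$ with respect to
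$\|\cdot\|_-$. The equicontinuity of $F_m$ follows from \eqref{res} and
$\cR_k-\cR_p=(\omega(p)-\omega(k))\,\cR_k\cR_p$.
\end{proof}

\begin{theorem}[{\bf Ground states up to critical coupling}]
\label{thm-main}
Let $e\in\RR$ and $\Lambda>0$. The infimum of the spectrum of the SRPF
operator is an eigenvalue, for every $\gamma\in(0,2/\pi]$. The same holds
for the no-pair operator $H^+$, for every
$\gamma\in(0,2/(2/\pi+\pi/2)]$.
\end{theorem}

\begin{proof}
By \eqref{double} it suffices to show that $E$ is an eigenvalue of $H$.
Choose $m_j\searrow0$ such that $\psi_{m_j}$ converges weakly to some
$\phi$. Since $H\le H_m$,
\[
\|(H-E)^{1/2}\psi_m\|^2\le E_m-E+m^2\longrightarrow0.
\]
The graph of $(H-E)^{1/2}$ is weakly closed, so $\phi$ lies in the kernel
of $H-E$. It remains to prove that $\phi\ne0$.

We use Proposition~\ref{prop-IR}. Since $\V{G}_{\V{0}}$ is square
integrable, there is a compact set $\Omega'\subset\Omega$ of measure
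$|\Omega'|>0$ such that $\|F_m(k)\|^2$ has integral at most $1/4$ over
the complement of $\Omega'$, for all $m$. By equicontinuity we can split
$\Omega'$ into finitely many Borel sets, independent of $m$, on each of
which $\|F_m(k)-F_m(p)\|^2\le1/(4|\Omega'|)$. Let $P$ be the orthogonal
projection in $\HP$ onto the span of their indicator functions. The
squared distance from $F_m$ to $\Ran(P\otimes1)$ is then at most $1/2$.
The second quantization $\Gamma(P)$ is a projection with
$1-\Gamma(P)\le d\Gamma(1-P)$, so \eqref{number} gives
\begin{equation}\label{overlap}
\|(1-\Gamma(P))\psi_m\|\le\|((1-P)\otimes1)(r_m-F_m)\|
\le Cm^{1/2}+2^{-1/2}.
\end{equation}

The expectations of $|\DO|^{1/2}$, $|\V{x}|^2$, and $N$ in $\psi_m$ are
bounded uniformly in $m$, by \eqref{apriori}, Corollary~\ref{cor-loc},
and Proposition~\ref{prop-IR}, respectively. These three operators
commute with $\Gamma(P)$. Their form sum has compact resolvent in
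$\Ran\Gamma(P)=L^2(\RR^3,\CC^4)\otimes\mathscr{F}[\Ran P]$, by Rellich's
criterion and because $P$ has finite rank. Hence
$\Gamma(P)\psi_{m_j}\to\Gamma(P)\phi$ in norm, and \eqref{overlap} shows
that $\|\Gamma(P)\phi\|^2\ge1/2$.
\end{proof}

\appendix
\section{COMMUTATOR ESTIMATES}\label{app-comm}

\noindent
We prove Lemma~\ref{le-comm}. The starting point is that $R(y)$ tolerates
slowly varying weights.

\begin{lemma}\label{le-res}
Let $w\in\sW_{1/4}$, $j\in\{-1,0,1\}$, and $R_j(y):=w^jR(y)w^{-j}$. Then
\[
\|R_j(y)u\|_0\le C\jap{y}^{-1}\|u\|_0,\qquad
\|R_j(y)u\|_{3/4}\le C\jap{y}^{-1/4}\|u\|_0,
\]
for $u\in\dom(\Hf^{1/2})$. Moreover, $(D-iy)\core$ is dense in
$\dom(\Hf^{1/2})$ with respect to $\|\cdot\|_0$.
\end{lemma}

\begin{proof}
Let $\Theta:=(\Hf+K)^{1/2}$, $K\ge1$. The commutator
$[\Hf,\V{A}]=a^\dagger(\omega\V{G}_{\V{x}})-a(\omega\V{G}_{\V{x}})$ is
bounded relative to $\Theta$, uniformly in $K$. On $\core$,
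\[
[\Theta,\V{A}]=\frac1\pi\int_0^\infty
(\Theta^2+t)^{-1}[\Hf,\V{A}]\,(\Theta^2+t)^{-1}\,t^{1/2}\,dt.
\]
Hence $\|[\Theta,\valpha\cdot\V{A}]\,\Theta^{-1}\|\le CK^{-1/2}$, and we
fix $K$ so that this is at most $1/4$.

Let $\Xi$ be $w^j$ or $w^j\Theta$. It maps $\core$ onto itself and has a
bounded inverse. Since $wDw^{-1}=D+i\valpha\cdot\nabla w/w$, we have
$\Xi D\Xi^{-1}=D+Z$ on $\core$, with $\|Z\|\le1/2$. As
$\|R(y)\|\le\jap{y}^{-1}$, the operator $D+Z-iy$ has the inverse
$R(y)(1+ZR(y))^{-1}$ and maps $\core$ onto a dense subspace of $\HR$.
Because $\Xi(D-iy)\core=(D+Z-iy)\core$, the choice $\Xi=\Theta$ proves
the density claim. It also follows that
\[
R(y)\,\Xi^{-1}=\Xi^{-1}R(y)(1+ZR(y))^{-1}.
\]
For $\Xi=w^j\Theta$ this is the first bound. For $\Xi=w^j$ it gives
$\|DR_j(y)\|\le2$, so that $\|\DO R_j(y)u\|\le C\|u\|_0$ by
\eqref{standard} and the first bound. The second bound now follows from
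$\|\,|\DO|^{3/4}\xi\|\le\|\DO\xi\|^{3/4}\|\xi\|^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le-comm}]
{\em Step 1: Bounds on $S'$.} With $B:=\valpha\cdot\V{v}/w$ we have
\[
R\,\valpha\cdot\V{v}\,R=R\,B\,R_1\,w,\qquad
w^{-1}R\,\valpha\cdot\V{v}\,R=R_{-1}\,B\,R.
\]
Since $B$ commutes with $\Hf$ and $\jap{y}^{-5/4}$ is integrable,
Lemma~\ref{le-res} yields
\begin{equation}\label{Sprime}
\begin{split}
\|S'(\V{v})u\|_{3/4}&\le C\|\V{v}/w\|_\infty\|wu\|_0,\\
\|w^{-1}S'(\V{v})u\|_{3/4}&\le C\|\V{v}/w\|_\infty\|u\|_0.
\end{split}
\end{equation}

{\em Step 2: Commutators with $S$.} Let $b$ be either $g\in\sG$ or
$a(f)$, with $f$ bounded and compactly supported. Then $b$ and $b^*$
preserve $\core$ and are bounded relative to $\|\cdot\|_0$. On $\core$,
\[
[b,D]=\valpha\cdot\V{v},\qquad[b^*,D]=-\valpha\cdot\overline{\V{v}},
\]
where $\V{v}=i\nabla g$ or
$\V{v}=\V{v}_f:=\int\overline{f(k)}\,\V{G}(k)\,dk$, respectively. Hence
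$[b,R(y)]=-R(y)\,\valpha\cdot\V{v}\,R(y)$ on $(D-iy)\core$, and by
Lemma~\ref{le-res} on all of $\dom(\Hf^{1/2})$. By the spectral theorem,
$\pi^{-1}\int_{-t}^tR(y)\,dy\to S$ strongly as $t\to\infty$. Since $b$ is
closed, and since the same argument applies to $b^*$,
\begin{equation}\label{bS}
[b,S]=S'(\V{v}),\qquad[b^*,S]=-S'(\overline{\V{v}})
\qquad\text{on }\dom(\Hf^{1/2}).
\end{equation}

{\em Step 3: Proof of (i).} The bound on $S'(\V{v})\psi$ follows from
\eqref{Sprime} and \eqref{apriori}. By \eqref{bS},
$wS\psi=Sw\psi+S'(i\nabla w)\psi$, and therefore
\[
\|wS\psi\|+\theta\,\|wS\psi\|_{1/4}\le C\|w\psi\|_+.
\]
If $T$ is $D$ or $W_m$, then \eqref{standard} and the splittings
$|\DO|=|\DO|^{1/4}|\DO|^{3/4}$,
$|\V{x}|^{-1}=|\V{x}|^{-1/4}|\V{x}|^{-3/4}$ show that
\[
|\SP{T\xi}{\eta}|\le C\|\xi\|_{1/4}\|\eta\|_{3/4},\qquad\xi\in\sY.
\]
We apply this to \eqref{def-Phi}, for $u\in\dom(L)$. In the last term we
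first move the weight across $W_m$, with which it commutes. The four
terms are then bounded by constants times
\begin{align*}
&\|u\|\,\|\V{v}/w\|_\infty\|wS\psi\|,&
&\|u\|_{1/4}\|S'(\V{v})\psi\|_{3/4},\\
&\theta\,\|Su\|_{1/4}\|S'(\V{v})\psi\|_{3/4},&
&\theta\,\|w^{-1}S'(\overline{\V{v}})u\|_{3/4}\|wS\psi\|_{1/4}.
\end{align*}
By \eqref{apriori} and \eqref{Sprime}, each of these is at most
$C\|\V{v}/w\|_\infty\|u\|_+\|w\psi\|_+$.

{\em Step 4: Proof of (ii) and (iii).} Let $u,\psi\in\core$ and write
$|D|=DS$. In $\SP{b^*u}{L\psi}-\SP{Lu}{b\psi}$ we substitute
\[
Sb\psi=bS\psi-S'(\V{v})\psi,\qquad
Sb^*u=b^*Su+S'(\overline{\V{v}})u,
\]
and recall that $Su,S\psi\in\sY$. This gives the Leibniz rule
\begin{equation}\label{leibniz}
\SP{b^*u}{L\psi}-\SP{Lu}{b\psi}=\SP{u}{\Phi(\V{v})\psi}+\SP{u}{X\psi},
\end{equation}
where $X:=(1-\theta)[b,W_m]+\theta\,S[b,W_m]S+m[b,N]$. For $b=g$ we have
$X=0$. For $b=a(f)$ we have $[b,W_m]=a(\omega f)$ and $[b,N]=a(f)$, so
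that \eqref{bS} gives
\[
X=a((\omega+m)f)+\theta\,S\,S'(\V{v}_{\omega f}).
\]
In both cases \eqref{leibniz} extends to $\psi\in\dom(L)$ by continuity.
Together with \eqref{bS}, the case $b=g$ proves (ii).

Now let $L\psi\in\dom(N^{1/2})$. By Fubini's theorem, the case $b=a(f)$
of \eqref{leibniz} states that
\[
\SP{u}{a(k)L\psi}-\SP{(L+\omega(k)+m)u}{a(k)\psi}-\SP{u}{\cC(k)\psi}
\]
has integral zero against $\overline{f(k)}$. As $f$ is arbitrary, this
expression vanishes for almost every $k$. It does so simultaneously for
all $u$ in a countable subset of $\core$ which is dense in the graph norm
of $L$, and hence, by (i), for all $u\in\dom(L)$. Choosing $u=\cR_k\xi$,
$\xi\in\HR$, we obtain (iii).
\end{proof}

\end{document}
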